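# A short proof of the sharp asymptotics of higher-order Hardy constants on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and, independently, Huang and Ye proved that the best constant in the Hardy inequality of order $\ell$ on $\mathbb Z^d$ is asymptotic to $(2d)^\ell$ as $d\to\infty$. We give a one-page proof that stays on the lattice. It uses only Taylor's formula, a geometric series and the Cauchy–Schwarz inequality. A separate argument, equally short, gives closed-form bounds for every $d>2\ell$. As a consequence, when $\ell$ varies with $d$, the asymptotic formula holds exactly when $\ell=o(\sqrt d)$.

## 1. Introduction

Let
$$\Delta u(n)=\sum_{j=1}^d\big(2u(n)-u(n+e_j)-u(n-e_j)\big)$$
be the nonnegative Laplacian on $\mathbb Z^d$, and let $\langle u,v\rangle=\sum_n u(n)\overline{v(n)}$. For an integer $\ell\ge1$, let $C_\ell(d)$ be the best constant in
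$$\langle u,\Delta^\ell u\rangle\ \ge\ C_\ell(d)\sum_{n\ne0}\frac{|u(n)|^2}{|n|^{2\ell}},\tag{1}$$
where $u:\mathbb Z^d\to\mathbb C$ is finitely supported and $u(0)=0$. By summation by parts, the left side equals $\sum_n|\Delta^{\ell/2}u(n)|^2$, with the usual convention $\Delta^{\ell/2}=\nabla\Delta^{(\ell-1)/2}$ for odd $\ell$.

**Theorem 1** (Gupta [3], Huang–Ye [4]). *For every $\ell\ge1$,*
$$\lim_{d\to\infty}\frac{C_\ell(d)}{d^\ell}=2^\ell .$$

### Previous work

Kapitanski and Laptev [5] obtained an explicit constant for $\ell=1$ by passing to the torus. Gupta [2] showed that $C_\ell(d)$ has order $d^\ell$. Both proofs of Theorem 1 also pass to the torus.

- Gupta [3] combines a ground state representation with a weighted Bochner identity to obtain weighted inequalities of first and second order. An induction that treats even and odd orders separately produces constants defined by a two-parameter recursive optimisation. Their asymptotics are then computed.
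- Huang and Ye [4] use weighted identities of first and second order together with weighted Poincaré inequalities. They prove the latter using Hoeffding's inequality and the logarithmic Sobolev inequality.

The most precise result for fixed $\ell$ is Lizama's three-term expansion of $C_\ell(d)$ in [7]. Its proof uses weighted torus estimates, Feshbach–Schur reduction and Temple's inequality. We do not reprove that expansion.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no Fourier analysis, no weighted integral identities and no concentration estimates, and it treats all orders alike.

The idea is that the neighbours of a point with $|n|^2=r$ have squared norms $r+1\pm2n_j$, and $\sum_j n_j^2=r$ whatever the dimension. So on a fixed power of $r$, the Laplacian acts as $2d$ times a first difference in $r$, up to an error independent of $d$. This gives a chain of pointwise inequalities, which can be iterated because the resolvent of $\Delta$ preserves positivity.

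The general tools are classical: positive supersolutions (see [6] for graphs), iteration of power weights for Rellich inequalities (see [1] in the continuum), and Schur's test [8]. The final duality step also appears, on the torus, in [3].

Besides Theorem 1, the paper [3] gives explicit bounds for all $d>2\ell$ and an analogous limit on the torus. In Section 3 we obtain such bounds in closed form, together with the torus limit. Section 4 treats orders that grow with $d$, whereas [3, 4, 7] consider fixed $\ell$. Neither section is needed for Theorem 1, and no result from the references is used in any proof.

## 2. Proof of Theorem 1

Write $\Delta=2d(I-M)$, where $Mu(n)$ is the average of $u$ over the $2d$ neighbours of $n$. The matrix $M$ is symmetric, its entries lie in $[0,\frac1{2d}]$, and its rows sum to $1$.

### Upper bound

For $k\ge1$, each entry of $M^k$ is an average of entries of $M$, so it lies in $[0,\frac1{2d}]$. Taking $u=\delta_{e_1}$ in (1) and expanding $(I-M)^\ell$ gives
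$$C_\ell(d)\le(2d)^\ell\Big(1+\frac{2^\ell}{2d}\Big).\tag{2}$$

### A chain of supersolutions

Fix an integer $a\ge1$. For $0\le k\le\ell$, define bounded nonnegative functions by
$$f_k(n)=|n|^{-2(a+k)}\quad(n\ne0),\qquad f_k(0)=\ell-k .$$

**Lemma.** *There is $L=L(a,\ell)>0$, independent of $d$, such that with $c=2d(1-2^{-a})-L$,*
$$\Delta f_k\ge c\,f_{k+1}\quad\text{on }\mathbb Z^d,\qquad 0\le k<\ell.$$

*Proof.* Put $b=a+k$ and $r=|n|^2$.

If $r=0$, then $\Delta f_k(0)=2d(\ell-k-1)=2d\,f_{k+1}(0)$.

If $r=1$, then $f_{k+1}(n)=1$ and
$$\Delta f_k(n)=2d-(2d-2)2^{-b}-4^{-b}-(\ell-k)\ \ge\ 2d(1-2^{-b})-\ell .$$

Let $r\ge2$. Then $|n\pm e_j|^2=r+1\pm2n_j\ge(\sqrt r-1)^2\ge r/16$. Taylor's formula for $t^{-b}$ at $t=r+1$, in which the linear terms cancel, gives
$$f_k(n+e_j)+f_k(n-e_j)\le2(r+1)^{-b}+L_b\,n_j^2\,r^{-b-2},\qquad L_b=4b(b+1)16^{b+2}.$$
Summing over $j$, we get
$$\Delta f_k(n)\ \ge\ 2d\,r^{-b}\big(1-(1+1/r)^{-b}\big)-L_b\,r^{-b-1}\ \ge\ \big(2d(1-2^{-b})-L_b\big)\,r^{-b-1}.$$
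The last step uses $1-(1+t)^{-b}\ge(1-2^{-b})t$ on $[0,1]$, which holds by concavity.

Since $a\le b\le a+\ell$, the choice $L=\ell+L_{a+\ell}$ works in all three cases. ∎

### Lower bound

Take $d$ so large that $c>0$, and let $\varepsilon>0$. The geometric series
$$G=(\Delta+\varepsilon)^{-1}=\frac1{2d+\varepsilon}\sum_{i\ge0}\Big(\frac{2d}{2d+\varepsilon}\Big)^iM^i$$
converges in operator norm, both on bounded functions and on square-summable functions. It shows that $G$ is a symmetric matrix with nonnegative entries.

By the lemma, $(\Delta+\varepsilon)f_k\ge cf_{k+1}$. Applying $G$ gives $Gf_{k+1}\le c^{-1}f_k$, and hence
$$G^\ell f_\ell\le c^{-\ell}f_0 .\tag{3}$$

Let $u\ne0$ be as in (1). Put $v(n)=|n|^{-2\ell}u(n)$ for $n\ne0$, and $v(0)=0$. Then
$$S:=\sum_{n\ne0}\frac{|u(n)|^2}{|n|^{2\ell}}=\langle u,v\rangle=\sum_{n\neq 0}|n|^{2\ell}|v(n)|^2 .$$

We now apply Schur's test. For $m,n\ne0$,
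$$|v(n)v(m)|\le\frac12|v(n)|^2\frac{f_\ell(m)}{f_\ell(n)}+\frac12|v(m)|^2\frac{f_\ell(n)}{f_\ell(m)} .$$
Multiply by the entry $G^\ell(n,m)$ and sum. By symmetry and (3),
$$\langle v,G^\ell v\rangle\le\sum_{n\ne0}|v(n)|^2\,\frac{(G^\ell f_\ell)(n)}{f_\ell(n)}\le c^{-\ell}\sum_{n\ne0}|v(n)|^2\,\frac{f_0(n)}{f_\ell(n)}=c^{-\ell}S .$$

Since $G^\ell$ is the inverse of the positive definite operator $(\Delta+\varepsilon)^\ell$, the Cauchy–Schwarz inequality gives
$$S^2=\langle u,v\rangle^2\le\langle u,(\Delta+\varepsilon)^\ell u\rangle\,\langle v,G^\ell v\rangle\le\langle u,(\Delta+\varepsilon)^\ell u\rangle\,c^{-\ell}S .$$
Dividing by $S$ and letting $\varepsilon\to0$, we obtain
$$C_\ell(d)\ge c^\ell=\big(2d(1-2^{-a})-L(a,\ell)\big)^\ell .$$
Thus $\liminf_{d\to\infty}C_\ell(d)/d^\ell\ge2^\ell(1-2^{-a})^\ell$ for every $a$. Letting $a\to\infty$ and using (2) proves Theorem 1. ∎

## 3. Closed-form bounds for every $d>2\ell$

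This section is independent of Section 2 and gives a second proof of Theorem 1.

All integrals are over $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with normalised measure, and $\nabla$ now denotes the usual gradient. Put
$$\sigma(x)=\sum_{j=1}^d(2-2\cos x_j)=4\sum_{j=1}^d\sin^2(x_j/2).$$
For a smooth function $\psi=\sum_n c_ne^{in\cdot x}$, put $\|\psi\|_k^2=\sum_{n\ne0}|n|^{2k}|c_n|^2$. By Parseval's identity, the torus constant $K_\ell(d)$ of [3] is the best constant in
$$\|\psi\|_\ell^2\ge K_\ell(d)\int(\sigma/4)^{-\ell}|\psi|^2$$
for smooth $\psi$ of mean zero.

**Theorem 2.** *Let $d>2\ell$, and put $P_k=\prod_{i=0}^{k-1}\big(\sqrt{2d-4i}-2\big)^2$ for $0\le k\le\ell$, with $P_0=1$. Then*
$$P_\ell\le C_\ell(d)\le\prod_{i=0}^{\ell-1}(2d+4i),\qquad P_\ell\le4^\ell K_\ell(d)\le(2d)^\ell .$$
*In particular, $C_\ell(d)/d^\ell\to2^\ell$ and $K_\ell(d)/d^\ell\to2^{-\ell}$ as $d\to\infty$.*

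Inequality (6) below is a parameter-free form of the first-order weighted inequality in [3], and our induction step is essentially the one used there for odd orders. The new observation is that this step works for every order. No Bochner identity or second-order inequality is then needed, and the recursion becomes a product.

*Proof.* Since $\sin^2t\le2-2\cos t$, we have
$$|\nabla\sigma|^2\le4\sigma,\qquad\operatorname{div}\nabla\sigma=2d-\sigma .\tag{4}$$

*Lower bounds.* Let $s=\sigma+\varepsilon$ with $\varepsilon>0$. We show by induction on $k\le\ell$ that
$$P_k\int s^{-k}|\psi|^2\le\|\psi\|_k^2\qquad\text{for all smooth $\psi$ of mean zero.}\tag{5}$$
For $k=0$ this is Parseval's identity. Let $k\ge1$. By (4),
$$\operatorname{div}(s^{-k}\nabla\sigma)=s^{-k}(2d-\sigma)-ks^{-k-1}|\nabla\sigma|^2\ge(2d-4k)s^{-k}-s^{1-k}.$$
Multiply by $|\psi|^2$, integrate by parts, and use $|\nabla\sigma|\le2\sqrt s$ and Cauchy–Schwarz. With $A=(\int s^{-k}|\psi|^2)^{1/2}$, this gives
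$$(2d-4k)A^2\le\int s^{1-k}|\psi|^2+4A\Big(\int s^{1-k}|\nabla\psi|^2\Big)^{1/2}.\tag{6}$$

The induction hypothesis applies to $\psi$ and to each $\partial_j\psi$. Moreover,
$$\|\psi\|_{k-1}^2\le\|\psi\|_k^2=\sum_j\|\partial_j\psi\|_{k-1}^2 .$$
So both integrals on the right of (6) are at most $B^2$, where $B=\|\psi\|_k/\sqrt{P_{k-1}}$. Adding $4A^2$ to both sides of (6) yields
$$(2d-4k+4)A^2\le(B+2A)^2 .$$
Hence $(\sqrt{2d-4k+4}-2)A\le B$. The bracket is positive because $d>2k$, so squaring gives (5).

Letting $\varepsilon\to0$, monotone convergence gives
$$P_\ell\int\sigma^{-\ell}|\psi|^2\le\|\psi\|_\ell^2,$$
that is, $4^\ell K_\ell(d)\ge P_\ell$.

Now write $\hat u=\sum_nu(n)e^{in\cdot x}$, so that $\widehat{\Delta u}=\sigma\hat u$. Let $u$ be as in (1), and put $v=|n|^{-2\ell}u$, $v(0)=0$ and $S=\langle u,v\rangle$ as before. Then $\hat v$ has mean zero and $\|\hat v\|_\ell^2=S$. Therefore
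$$S^2=\Big|\int\hat u\,\overline{\hat v}\Big|^2\le\int\sigma^\ell|\hat u|^2\int\sigma^{-\ell}|\hat v|^2\le\langle u,\Delta^\ell u\rangle\,\frac{S}{P_\ell},$$
which proves $C_\ell(d)\ge P_\ell$.

*Upper bounds.* Taking $u=\delta_{e_1}$ gives $C_\ell(d)\le\int\sigma^\ell$. By (4), for every integer $i\ge0$,
$$0=\int\operatorname{div}(\sigma^i\nabla\sigma)\le(2d+4i)\int\sigma^i-\int\sigma^{i+1}.$$
Hence $\int\sigma^\ell\le\prod_{i<\ell}(2d+4i)$.

Finally, as in [3], the function $\psi=e^{ix_1}$ and Jensen's inequality give
$$4^\ell K_\ell(d)\le\Big(\int\sigma^{-\ell}\Big)^{-1}\le\Big(\int\sigma\Big)^\ell=(2d)^\ell.\qquad∎$$

## 4. Orders growing with the dimension

**Corollary 3.** *Let $\ell=\ell(d)\ge1$ be any sequence of integers. Then $C_\ell(d)/(2d)^\ell\to1$ as $d\to\infty$ if and only if $\ell=o(\sqrt d)$.*

*Proof.* Suppose $\ell=o(\sqrt d)$. In both products bounding $C_\ell(d)$ in Theorem 2, each of the $\ell$ factors equals $2d\,(1+O(d^{-1/2}))$, uniformly in $i$. Hence $C_\ell(d)/(2d)^\ell\to1$.

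For the converse, it suffices to prove that for all $d,\ell\ge1$,
$$C_\ell(d)\le\frac{(2d)^\ell}{1+\ell^2/(8d)} .\tag{7}$$
By truncation, (1) extends to square-summable $u$ with $u(0)=0$. For $\varepsilon>0$, define $u$ and $J_\varepsilon$ by
$$\hat u=(\sigma+\varepsilon)^{-\ell}\sin x_1,\qquad J_\varepsilon=\int(\sigma+\varepsilon)^{-\ell}\sin^2x_1 .$$
Since $\hat u$ is odd in $x_1$, we have $u(0)=0$ and $|u(\pm e_1)|=J_\varepsilon$. Also $\langle u,\Delta^\ell u\rangle\le J_\varepsilon$. So (1) gives $C_\ell(d)\le1/(2J_\varepsilon)$.

Write $\sigma=2d(1-p)$ with $p=\frac1d\sum_j\cos x_j$. Translation by $(\pi,\dots,\pi)$ changes the sign of $p$ and preserves $\sin^2x_1$. For $|p|<1$, the binomial series gives
$$(1-p)^{-\ell}+(1+p)^{-\ell}\ge2+\ell^2p^2.$$
Therefore, by monotone convergence,
$$(2d)^\ell\lim_{\varepsilon\to0}2J_\varepsilon\ \ge\int(2+\ell^2p^2)\sin^2x_1=1+\frac{\ell^2(2d-1)}{8d^2}\ \ge\ 1+\frac{\ell^2}{8d}.$$
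This proves (7). ∎
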